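\documentclass[12pt]{report}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,chngcntr,titlesec}
\usepackage[margin=1.2in]{geometry}
\renewcommand{\thechapter}{\Roman{chapter}}
\titleformat{\chapter}{\normalfont\LARGE\bfseries\filcenter}{\thechapter.}{1em}{}
\counterwithout{section}{chapter}
\counterwithout{equation}{chapter}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{1ex}{}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathfrak{e}}
\newcommand{\cyl}{\mathfrak{c}}
\newcommand{\Gt}{\tilde{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
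\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cent}{\operatorname{cent}}
\newcommand{\teich}{\operatorname{teich}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}
\title{Generic rigidity of symmetric body--pin frameworks and zeolites in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Maxwell--Laman-type theorem for three-dimensional body--pin frameworks with forced symmetry. For every finite point group acting freely on the pins, the generic number of degrees of freedom is a maximum over invariant partitions of the bodies. The same method shows that, in each of the 230 space groups, Maxwell's count is exact for generic zeolites satisfying a connectivity condition, whether the lattice is fixed, partly flexible or fully flexible. Every such zeolite therefore has a symmetric motion that changes its density.
\end{abstract}

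\section{Introduction}

A \emph{body--pin framework} is a collection of rigid bodies in $\R^3$, some pairs of which are attached at ball joints called \emph{pins}. The main example is a \emph{zeolite}, an infinite crystal of corner-sharing tetrahedra. When a framework is symmetric under a group $\Gamma$, we allow only the motions that keep the symmetry. If $\Gamma$ is a space group, its lattice may deform during the motion.

Malestein and Theran \cite{MT} characterized generic rigidity of planar bar--joint frameworks with orientation-preserving crystallographic symmetry, as part of a project on the flexibility of hypothetical zeolites. Here we take up the three-dimensional question behind that project: \emph{How many degrees of freedom does a generic symmetric body--pin framework have?} Theorem~\ref{main} answers it for finite groups, and Theorem~\ref{zeolite} answers it for well-connected zeolites. Both allow reflections.

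\subsection{Algebraic definition of rigidity and flexibility}
Let $\Gamma$ be a finite subgroup of $O(3)$ or a space group. Let $\Gt$ be a graph without loops, possibly with parallel edges, on which $\Gamma$ acts with finitely many orbits of vertices and edges. Vertices stand for bodies and edges for pins. An edge is \emph{ordinary} if its stabilizer is trivial. It is a \emph{mirror edge} if its stabilizer is generated by a reflection exchanging its ends. We consider only these two kinds, and write $n$, $m$ and $b$ for the numbers of orbits of vertices, ordinary edges and mirror edges. A \emph{placement} is an equivariant assignment of points $q_e\in\R^3$ to the edges.

The velocity of a body is a \emph{twist}, that is, a vector field $X(p)=\omega\times p+u$. We write $X=(\omega,u)$ and denote the six-dimensional space of twists by $\E$. An isometry $g(p)=Rp+a$ acts on $\E$ by $(g_*X)(p)=RX(g^{-1}p)$. For a subgroup $\Delta<\Gamma$, let $\cent(\Delta)$ be the dimension of the fixed space $\E^\Delta$.

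For a space group, the infinitesimal lattice deformations are the symmetric matrices $S$ commuting with the linear parts of $\Gamma$. They form a space of dimension $\teich(\Gamma)$, and we fix any subspace $\cL$ of allowed deformations. For a finite group we set $\cL=0$. Each $S\in\cL$ defines an affine action of $\Gamma$ on $\E$,
\[
g\cdot X=g_*X+(0,Sa).
\]
A \emph{flex} consists of $S\in\cL$ and twists $X_v$, one for each vertex, such that
\begin{equation}\label{flex}
X_{gv}=g\cdot X_v\quad(g\in\Gamma),\qquad X_v(q_e)=X_w(q_e)\quad(e=vw).
\end{equation}
Outside a proper algebraic set of placements, the dimension of the space of flexes takes its minimum value, which we call $f$. The \emph{trivial} flexes have $S=0$ and all twists equal. Thus a generic framework has $f-\cent(\Gamma)$ degrees of freedom, and we call it \emph{rigid} when this number is zero.

\subsection{Main result: Maxwell--Laman for all point groups}
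Let $\cP$ be a partition of the vertices of $\Gt$ whose parts are permuted by $\Gamma$, and let $\Gamma_P$ be the stabilizer of a part $P$. Let $m(\cP)$ be the number of orbits of edges that join different parts. Let $\ell(\cP)$ be the number of orbits of unordered pairs $\{P,P'\}$ of distinct adjacent parts for which $\Gamma_P\cap\Gamma_{P'}$ contains neither a reflection nor the inversion $-I$.

\begin{theorem}\label{main}
Let $\Gamma$ be any finite subgroup of $O(3)$, acting freely on the edges of $\Gt$. Then
\begin{equation}\label{formula}
f=\max_{\cP}\Big(\sum_{P\in\cP/\Gamma}\cent(\Gamma_P)-2m(\cP)-\ell(\cP)\Big).
\end{equation}
In particular, a generic framework is rigid if and only if no invariant partition has value larger than $\cent(\Gamma)$.
\end{theorem}

Bodies may have any stabilizer. A hinge is a pair of pins, and a bar is a body with two pins and one idle spin, so the theorem also covers any mixture of bars, hinges and pins. For example, a ring of six hinged bodies on which a half-turn acts freely has a partition of value $18-12-3=3>2$. This is Bricard's line-symmetric linkage.

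\subsection{Crystallographic zeolites}
Now let $\Gamma$ be a space group. We call $\Gt$ a \emph{zeolite net} if it is connected, has maximum degree at most four, and $\Gamma$ acts freely on its vertices. A \emph{block} is a connected set $B$ of vertices such that each $gB$ is equal to $B$ or disjoint from it. Write $n_B$, $m_B$ and $b_B$ for the numbers of $\Gamma_B$-orbits of vertices, ordinary edges and mirror edges inside $B$. Write $\partial_B$ for the number of $\Gamma_B$-orbits of ordinary edges leaving $B$. The net is \emph{well-connected} if every block, other than a single vertex or the whole net, satisfies
\begin{equation}\label{wc}
3m_B+b_B+\tfrac12\partial_B\le 6n_B-\cent(\Gamma_B).
\end{equation}
For a $4$-regular net without mirror edges, \eqref{wc} reads $\partial_B\ge\cent(\Gamma_B)$. It is then enough that $\partial_B\ge6$ when $\Gamma_B$ is trivial and $\partial_B\ge4$ otherwise.

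\begin{theorem}\label{zeolite}
Let $\Gamma$ be any space group and $\Gt$ a well-connected zeolite net with $n\ge3$. Then, for every choice of $\cL$,
\[
f=\max\{\cent(\Gamma),\ 6n-3m-b+\dim\cL\}.
\]
\end{theorem}

For a $4$-regular net with a fully flexible lattice, this gives exactly $\teich(\Gamma)-\cent(\Gamma)+b/2$ degrees of freedom. It was observed computationally in \cite{SWTT} that realizable zeolites have a \emph{flexibility window}, an interval of densities reached without distorting the tetrahedra. We obtain a generic version of this statement.

\begin{corollary}\label{window}
Under the hypotheses of Theorem~\ref{zeolite}, a generic zeolite has a continuous symmetric motion along which the volume of its unit cell sweeps out an open interval around the initial value. If $\cent(\Gamma)=0$, every sufficiently small symmetry-preserving deformation of the lattice is reached by a motion.
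\end{corollary}

\subsection{Limits of the results}
We do not treat general symmetric bar--joint frameworks in $\R^3$, or pins on rotation axes or inversion centers. Generic tetrahedra may be arbitrarily close to regular, but we make no claim about exactly regular ones. Formula \eqref{formula} gives short certificates of flexibility, but we give no algorithm for finding the best partition.

Theorem~\ref{zeolite} gives a sufficient condition only. Without \eqref{wc}, infinite groups have dependencies of a new kind. Suppose that a body is pinned at $q_0,q_1,q_2$ to the translates $w$, $w+t$, $w+2t$ of another. The equations are $Y(q_j)=j\tau$ for a twist $Y$ and a vector $\tau$. These nine equations in nine unknowns have a solution with $\tau\neq0$ normal to the triangle $q_0q_1q_2$, so they are dependent.

\subsection{Proof strategy}
In \cite{MT}, rigidity is deduced from a theorem on direction networks. We use \emph{null networks} in their place. If two bodies share a pin, their relative twist is a zero of the quadratic form $Q(\omega,u)=\omega\cdot u$. Forgetting the pins thus leaves equations $Q(X_v-X_w)=0$, and both theorems reduce to showing that such a system has the expected dimension.

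In a minimal counterexample every equation follows from the others. So the two ends of an edge can be moved independently without violating its equation (Lemma~\ref{single}). Vertices of small degree move in large families, and there is little room in $\E$ for two such families. A degree count finishes the argument.

\subsection{Roadmap}
Part~I collects facts about twists and isometries. Part~II develops null networks; its main results are Propositions~\ref{four} and~\ref{finite}. Part~III deduces the rigidity theorems.

\subsection{Related work}
The planar theory of \cite{MT} has been extended to further groups in \cite{JKT,Ber,EKS}. In three dimensions, characterizations are known for symmetric body--bar frameworks \cite{Tan,Ross}. The lower bound in Theorem~\ref{zeolite} is the usual Maxwell count; compare \cite{GH,RSW}.

For the trivial group, Theorem~\ref{main} is the body--pin conjecture (see \cite{KT}), and that case is not new. Jackson, Jord\'an and Vill\'anyi \cite{JJV} proved it for the cofactor matroid, which equals the rigidity matroid by \cite{CJT} and the recent proof of Graver's maximality conjecture \cite{Gra}. Those results concern fully generic points and do not apply to symmetric placements. We do not use them.

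We also recall a preprint of Zheng \cite{Z}, cited from memory, that proves the case of the trivial group directly. The idea of grouping bodies with equal twists and bounding the dimension of the system $Q(X_v-X_w)=0$ comes from there. As we recall it, that bound is proved by an induction on collinear triples, which we do not use.

\chapter{Twists and groups}

\section{The Klein quadric}
From now on twists may be complex, and $\omega\cdot u$ is extended bilinearly. The form $Q$ is nondegenerate. We write $(X,Y)=Q(X+Y)-Q(X)-Q(Y)$.

\subsection{Isotropic subspaces}
We use the classical Klein correspondence \cite[Chapter 2]{PW}. Up to scale, nonzero twists with $Q=0$ are the lines of projective $3$-space. A nonzero twist that vanishes at a point has $Q=0$, and its zero set is the corresponding line. The maximal isotropic subspaces have dimension three and form two families: the spaces $\alpha_x$ of lines through a point $x$, and the spaces $\beta_\pi$ of lines in a plane $\pi$. Each two-dimensional isotropic subspace lies in exactly one member of each family. Finally, $\alpha_x\cap\beta_\pi\ne0$ only if $x\in\pi$.

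A \emph{flat} is an affine subspace of $\E$. A \emph{null flat} is a translate of some $\alpha_x$ or $\beta_\pi$, and it is of \emph{type $\alpha$} or \emph{type $\beta$} accordingly.

\subsection{Null cones}
Put $N(Y)=\{X:Q(X-Y)=0\}$.

\begin{lemma}\label{cones}
\begin{itemize}
\item[\textbf{(A)}] $N(Y)$ is an irreducible hypersurface, and no nonzero polynomial of degree at most two with degenerate quadratic part vanishes on it. It contains no flat of dimension four. A flat of dimension three in it is a null flat through $Y$. A line meeting it in three points has isotropic direction.
\item[\textbf{(B)}] If $Y\ne Y'$, then $N(Y)\cap N(Y')$ is an irreducible four-dimensional quadric in a hyperplane with direction $(Y-Y')^\perp$.
\item[\textbf{(C)}] If $Y_1,\dots,Y_k$ are not collinear, then $\bigcap N(Y_i)$ has dimension at most three. If they are not coplanar and the dimension is three, it is a null flat.
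\item[\textbf{(D)}] If $\Pi$ is a plane with isotropic direction, then $\bigcap_{Y\in\Pi}N(Y)$ is the union of the two null flats containing $\Pi$.
\end{itemize}
\end{lemma}
\begin{proof}
A flat $X+D$ lies in $N(Y)$ exactly when $D$ and $X-Y$ span an isotropic subspace. Together with the nondegeneracy of $Q$, this gives (A) and (D). The difference $Q(X-Y)-Q(X-Y')$ is affine in $X$, with linear part $(X,Y'-Y)$. So if the $Y_i$ span a flat of dimension $j$, then $\bigcap N(Y_i)$ is empty or is the intersection of $N(Y_1)$ with a flat of dimension $6-j$. Now (C) follows from (A), and (B) holds because $Q$ has rank at least four on a hyperplane.
\end{proof}

\begin{lemma}\label{bar}
If $X-Y$ vanishes at $q$ and $X-Y'$ vanishes at $q'$, then $(Y-Y')(q)$ is orthogonal to $q-q'$.
\end{lemma}
\begin{proof}
We have $(Y-Y')(q)=(X-Y')(q)=\omega\times(q-q')$ for some $\omega$.
\end{proof}

\section{The action of isometries}
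For $g(p)=Rp+a$, put $\varepsilon=\det R$. The map $g_*$ acts by $R$ on the constant fields and by $\varepsilon R$ on $\omega$, and $Q(g_*X)=\varepsilon Q(X)$. For a real line, let $\cyl$ denote the span of the rotation about it and the translation along it. The form $Q$ is nondegenerate on $\cyl$ and on $\cyl^\perp$.

\subsection{Eigenspaces}
The eigenspaces of $g_*$ will control multiple edges in the quotient graph.

\begin{lemma}\label{eigen}
Let $g\ne1$ be an isometry.
\begin{itemize}
\item[\textbf{(A)}] The eigenspaces of $g_*$ have dimension at most four. Equality holds only for a translation, with eigenvalue $1$, and a half-turn, with eigenvalue $-1$. For the translation by $t$, the image of $g_*-1$ consists of the constant fields orthogonal to $t$.
\item[\textbf{(B)}] For a reflection or inversion, the $(+1)$- and $(-1)$-eigenspaces are some $\alpha_x$ and $\beta_\pi$. For a half-turn they are $\cyl$ and $\cyl^\perp$.
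\item[\textbf{(C)}] For any other $g$ of finite order, the eigenspaces have dimension at most two, and the $(-1)$-eigenspace has dimension at most one.
\end{itemize}
\end{lemma}
\begin{proof}
The eigenvalues of $g_*$ are those of $R$ together with those of $\varepsilon R$. This gives (C). It also shows that multiplicity at least four requires $R=I$ or a rotation through $\pi$. In the first case $g_*X-X=(0,-\omega\times a)$. In the second, a four-dimensional eigenspace forces $g_*^2=1$, and so $g^2=1$. Part (B) is a direct computation. For a reflection, $\pi$ is the mirror and $x$ is the point at infinity normal to it. For an inversion, $\pi$ is the plane at infinity and $x$ is the center.
\end{proof}

\subsection{Loop forms}
Loops in the quotient graph lead to the form $Q_g(X)=Q(X-g_*X)$.

\begin{lemma}\label{loop}
Suppose that $g\neq1$ is not a translation, reflection or inversion. Then $Q_g$ is nonzero and degenerate. If $g$ has finite order, the radical of $Q_g$ is the space $\cyl$ of its axis.
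\end{lemma}
\begin{proof}
If $\varepsilon=1$, then $1-g_*$ has kernel $\cyl$ and image $\cyl^\perp$. If $\varepsilon=-1$, then $Q_g(X)=-(X,g_*X)$, whose polar form is $-(X,(g_*-g_*^{-1})X')$. Its radical is the fixed space of the orientation-preserving isometry $g^2\ne1$.
\end{proof}

\subsection{Finite subgroups}
We also need the fixed spaces of finite groups.

\begin{lemma}\label{fixed}
Let $\Delta<O(3)$ be finite and nontrivial. Either $\Delta=\{1,\sigma\}$ for a reflection or inversion $\sigma$ and $\E^\Delta=\alpha_x$, or $\E^\Delta$ lies in the space $\cyl$ of a rotation axis. Consequently, if $\sigma$ and $h$ lie in a finite group and $h_*$ fixes a two-dimensional subspace of $\E^\sigma$ pointwise, then $h\in\{1,\sigma\}$.
\end{lemma}
\begin{proof}
Any other $\Delta$ contains a nontrivial rotation. The last claim holds because $\cyl$ is not isotropic.
\end{proof}

\chapter{Null networks}

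\section{Null networks and their circuits}
Let $\K\subset\R$ be a countable field over which $\Gamma$ and $\cL$ are defined. Transcendence degrees are taken over $\K$.

\subsection{Null networks}
A \emph{null network} consists of the following data, with all spaces and equations defined over $\K$.
\begin{itemize}
\item Finitely many \emph{vertices} $v$, each with a coordinate $X_v$ ranging over a subspace of $\E$ of dimension $t_v$. A vertex is \emph{free} if $t_v=6$.
\item A linear space of \emph{base coordinates}, which include $S$. We write $\cY$ for the space of all vertex and base coordinates.
\item A finite set $E$ of \emph{edges}, each an equation $Q(X_v-Y)=0$. Either $Y=g\cdot X_w$, and the edge joins $v$ and $w$ (it is a \emph{loop} if $v=w$), or $Y$ is a linear function of the base coordinates, and the edge is an \emph{anchor} at $v$. We call $X_v-Y$ its \emph{relative twist}.
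\item A real solution $z_0\in\cY$, and a pin $q_e\in\R^3$ for each edge.
\end{itemize}
Applying $g^{-1}$ to an edge and its pin rewrites the edge from its other end. The twists $Y$ of the non-loop edges at $v$ are the \emph{neighbors} of $v$. We require:
\begin{itemize}
\item[\textbf{(N1)}] The coordinates of the pins are algebraically independent over $\K$. At $z_0$, each relative twist is nonzero and vanishes at its pin.
\item[\textbf{(N2)}] If $v$ is free, then at $z_0$ its neighbors are distinct and no $g\ne1$ satisfies $g\cdot X_v=X_v$.
\end{itemize}
By (N1), no relative twist lies in $\beta_\pi$ for a plane $\pi$ defined over $\K$. In particular none is a constant field, and the element $g$ of every loop satisfies the hypothesis of Lemma~\ref{loop}.

A set $H\subset E$ is \emph{independent} if every irreducible component through $z_0$ of its complex solution set $V(H)$ has codimension $|H|$. If $E$ is independent, then
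\begin{equation}\label{upper}
\trdeg z_0\le\dim\cY-|E|.
\end{equation}

\subsection{Circuits}
A \emph{circuit} is a minimal set that is not independent. For the rest of Part~II, let $H$ be a circuit, and let $\cZ\ni z_0$ be a component of $V(H)$ of codimension less than $|H|$. By minimality, $\cZ$ has codimension $|H|-1$ and is a component of $V(H-e)$ for every $e\in H$.

Fix a point $z\in\cZ$ that is generic over $\overline\K$. Unless stated otherwise, twists are evaluated at $z$. A closed condition over $\overline\K$ that holds at $z$ also holds at $z_0$. An example is that some given twists lie in a common $\beta_\pi$. In the other direction, (N2) holds at $z$.

Edges and neighbors now refer to $H$, and we consider only vertices incident with $H$. Let $k_v$ be the number of edges at $v$, and let $d_v$ be its degree, in which loops count twice. Let $k_U$ be the number of edges meeting a set $U$ of vertices.

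\subsection{Moving vertices}
Let $\K_U$ be the algebraic closure of the field generated over $\K$ by the coordinates of $z$ outside $U$. Define $\Phi_U$ to be the smallest variety over $\K_U$ that contains $(X_v)_{v\in U}$. It is irreducible, and it describes how $U$ can move within $\cZ$ while everything else is held fixed.

For two vertices $v,w$, let $\Psi_{w}^{v}$ be the smallest variety over $\K_{\{v,w\}}$ that contains $X_w$. Any polynomial relation between $X_w$ and the coordinates outside $\{v,w\}$ holds on all of $\Psi_w^v$.

\begin{lemma}\label{move}
We have $\dim\Phi_v\ge t_v-k_v+1$. If $v$ and $w$ are joined by $j$ edges, then
\[
\dim\Psi_w^v\ge t_v+t_w-k_v-k_w+j+1-\dim\Phi_v .
\]
\end{lemma}
\begin{proof}
Let $H'$ consist of the edges not meeting $U$. Project $\cZ$ to the coordinates outside $U$, take the closure, and then take the full preimage in $\cY$. The result is an irreducible subvariety of $V(H')$ through $z_0$. Since $H'$ is independent, its codimension is at least $|H|-k_U$. As $\cZ$ has codimension $|H|-1$, we get $\dim\Phi_U\ge\sum_{v\in U}t_v-k_U+1$. Now take $U=\{v\}$ and $U=\{v,w\}$, and use $\dim\Phi_{\{v,w\}}=\dim\Psi_w^v+\dim\Phi_v$.
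\end{proof}

When we discuss an edge $vw$, we replace the coordinate $X_w$ by $g\cdot X_w$, so that the edge reads $Q(X_v-X_w)=0$. The next lemma is the key step of the paper.

\begin{lemma}\label{single}
If exactly one edge $e$ joins $v$ and $w$, then $Q(X-Y)=0$ for all $X\in\Phi_v$ and $Y\in\Phi_w$. In particular, the dimensions of the affine hulls of $\Phi_v$ and $\Phi_w$ add up to at most six.
\end{lemma}
\begin{proof}
Let $(X_v,X_w)$ range over $\Phi_v\times\Phi_w$, keeping the other coordinates of $z$. No equation of $H-e$ involves both vertices, so we obtain an irreducible subvariety of $V(H-e)$ through $z$. The only component of $V(H-e)$ through $z$ is $\cZ$, on which $e$ holds. It follows that $(X-X',Y-Y')=0$ for $X,X'\in\Phi_v$ and $Y,Y'\in\Phi_w$, which gives the last claim.
\end{proof}

\subsection{Free vertices with few edges}
Combining Lemmas~\ref{cones} and~\ref{move} gives the following.

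\begin{lemma}\label{star}
Let $v$ be free.
\begin{itemize}
\item[\textbf{(A)}] If $k_v\le2$, then $v$ has two loops.
\item[\textbf{(B)}] If $v$ has no loop and $k_v=3$, then $\dim\Phi_v=4$ and the neighbors lie on a line with isotropic direction.
\item[\textbf{(C)}] Suppose that $v$ has no loop, $k_v=4$, and the neighbors are not collinear. Then $\dim\Phi_v=3$, and either the neighbors are coplanar or $\Phi_v$ is a null flat containing them.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\dim\Phi_v\ge7-k_v$. No single equation vanishes identically in $X_v$. Two cones meet in dimension four. A loop equation does not vanish on a cone, by Lemmas~\ref{loop} and~\ref{cones}(A). This proves (A), and the rest follows from Lemma~\ref{cones}.
\end{proof}

\subsection{Double edges}
Lemma~\ref{single} does not apply to double edges. For these we use the next lemma.

\begin{lemma}\label{ratio}
Put $Y=X_w$, and let $h\in\Gamma$. Let $W+D$ be a point or a line defined over $\K_{\{v,w\}}$, with direction $D$. Suppose that
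\begin{equation}\label{r}
h\cdot Y-W-r(Y-W)\in D
\end{equation}
for some $r\in\C$, and that $\dim\Psi_w^v\ge\dim D+2$. Then $r$ is an eigenvalue of $h_*$. Moreover, \eqref{r} holds with this $r$ on all of $\Psi^v_w$, which therefore lies in a flat with direction $(h_*-r)^{-1}(D)$.
\end{lemma}
\begin{proof}
If $h_*-r$ were invertible, $Y$ would be determined over $\K_{\{v,w\}}$ by $r$ and a vector in $D$, giving $\dim\Psi^v_w\le\dim D+1$. So $r$ is an eigenvalue, and $r\in\overline\K$.
\end{proof}

\section{Vertices of degree at most four}

\begin{prop}\label{four}
Let $v\ne w$ be adjacent free vertices of degree at most four. Assume that each of them, if it has four edges, has at most one edge that does not lead to a free vertex.
\begin{itemize}
\item[\textbf{(A)}] Suppose that they are joined by one edge, or that they are joined by two edges and $v$ has no loop. Then $k_v=k_w=4$. For each edge $Q(X_v-g\cdot X_w)=0$ between them, $\Phi_v=g\cdot\Phi_w$, and this is a null flat.
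\item[\textbf{(B)}] Suppose that they are joined by three edges, giving $v$ the neighbors $Y$, $h\cdot Y$, $h'\cdot Y$. Then $v$ has no other edge to a free vertex. If $k_v=3$, then $h$ and $h'$ are parallel translations.
\end{itemize}
\end{prop}

The proof takes up this section. We write $Y=X_w$ and $\Psi=\Psi_w^v$.

\subsection{One edge}
We have $\dim\Phi_v\ge7-k_v\ge3$, and likewise for $w$. By Lemma~\ref{single}, both varieties are three-dimensional flats, so $k_v=k_w=4$. By Lemma~\ref{cones}(A), $\Phi_v$ is a null flat through every point of $\Phi_w$.

\subsection{Two edges}
The neighbors of $v$ are $Y$, $h\cdot Y$, $W$ and, if $k_v=4$, also $W'$. The last two are defined over $\K_{\{v,w\}}$.

Suppose first that the neighbors are collinear. If $k_v=4$, then $\Psi$ lies in the line $WW'$, although $\dim\Psi\ge3$ by Lemma~\ref{move}. If $k_v=3$, then $\dim\Psi\ge4$, and Lemmas~\ref{ratio} and~\ref{eigen}(A) make $\Psi$ a four-dimensional flat. But $\Psi\subset N(W)$ by Lemma~\ref{star}(B), which is impossible.

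So the neighbors are not collinear, $k_v=4$, $\dim\Phi_v=3$ and $\dim\Psi\ge8-k_w\ge4$. The variety $\Psi$ lies in no four-dimensional flat. Indeed, if $\dim\Psi=4$, then $k_w=4$, and $\Psi$ lies in the cone of another neighbor of $w$.

Suppose next that the neighbors of $v$ are coplanar, and put $\delta=W-W'$. Since $Y$ is not on the line $WW'$, relation \eqref{r} holds with $D=\C\delta$. By Lemma~\ref{ratio}, the kernel of $h_*-r$ has dimension four and its image contains $\delta$. Lemma~\ref{eigen}(A) leaves two cases.
\begin{itemize}
\item $h$ is a half-turn and $r=-1$. The line $WW'$ contains the midpoint of $Y$ and $h\cdot Y$, and $h_*\delta=\delta$. So $h$ fixes $W$ and $W'$. One of these comes from a free vertex, contradicting (N2).
\item $h$ is the translation by $t$ and $r=1$. Then $\delta$ is a constant field orthogonal to $t$, and $h\cdot Y-Y$ is a nonzero multiple of it. The same is true at $z_0$. By Lemma~\ref{bar}, $\delta$ is also orthogonal there to $q_1-q_2$ and $q_3-q_4$, where the $q_i$ are the pins at $v$. By (N1), $\delta=0$, contradicting (N2).
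\end{itemize}

Therefore the neighbors are not coplanar, and $\Phi_v$ is a null flat containing them. So $\Psi\subset N(W)\cap N(W')$. This forces $k_w=4$. If $Y_3,Y_4$ are the other neighbors of $w$, Lemma~\ref{cones}(B) gives
\[
N(W)\cap N(W')=\Psi=N(Y_3)\cap N(Y_4).
\]
This set contains $\Phi_v$, so $Y_3,Y_4\in\Phi_v$. Exchanging $v$ and $w$, we see that the neighbors of $w$ are not coplanar and that $\Phi_w$ is a null flat containing them. Both flats contain $X_v$, $Y_3$, $Y_4$ and $Y$. The first three span a plane defined over $\K_{\{w\}}$, and $Y$ is not in it because $\dim\Phi_w=3$. Hence $\Phi_v=\Phi_w$. The argument applies to either edge.

\subsection{Three edges}
Suppose that a fourth edge at $v$ leads to a free vertex, with neighbor $W$. By the case of one edge, $\Phi_v$ is a null flat, so it contains all neighbors of $v$. Then $\Psi\subset N(W)\cap N(h^{-1}\cdot W)$, which has dimension four by (N2). But Lemma~\ref{move} gives $\dim\Psi\ge9-k_w\ge5$.

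Now let $k_v=3$. Again $\dim\Psi\ge9-k_w$, so $\Psi$ is $\E$ or the cone of the fourth neighbor of $w$. On $\Psi$, the vectors $Y-h\cdot Y$ and $Y-h'\cdot Y$ are parallel. Their $2\times2$ minors have quadratic parts of rank at most four, so they vanish identically by Lemma~\ref{cones}(A). Thus the linear maps $1-h_*$ and $1-h'_*$ are pointwise parallel. They have rank at least two, so $1-h'_*=r(1-h_*)$ for a real $r\ne0,1$.

The linear parts of $h$ and $h'$ then satisfy $R'=(1-r)I+rR$. A sphere contains no three distinct collinear points, so $R=R'=I$. The two translations are parallel because $1-h_*$ and $1-h'_*$ have the same image. \qed

\section{Null networks for finite groups}

\begin{prop}\label{finite}
Let $\Gamma<O(3)$ be finite. Consider a null network with no base coordinates or anchors, in which each $X_v$ ranges over the fixed space of its stabilizer at $z_0$. Assume that no edge has its two twists fixed, at $z_0$, by the same reflection or inversion of $\Gamma$. Then $E$ is independent.
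\end{prop}

Suppose that $H$ is a circuit. It is connected, since otherwise $\cZ$ would be a product and one factor would contradict minimality. By Lemma~\ref{fixed}, a vertex is free, or ranges over some $\alpha_x$, or ranges over a subspace of some $\cyl$. We call vertices of the second kind \emph{planar}. By assumption, no neighbor of a planar vertex lies in its space $\alpha_x$. So each non-loop equation at a planar vertex is a nonconstant affine function on $\alpha_x$.

\subsection{The degree count}
A \emph{trivial motion} of $H$ is a nonzero choice of coordinates at its vertices for which all relative twists of $H$ vanish.

\begin{lemma}\label{count}
We have $\sum_v(\frac32d_v-t_v)\le0$, with strict inequality if $H$ has a trivial motion.
\end{lemma}
\begin{proof}
Discard the coordinates of vertices not incident with $H$, so that $\dim\cZ=\sum t_v-|H|+1$. Let $\lambda$ be transcendental over the field generated by $\K$, $z_0$ and the pins. Then $\lambda z_0\in\cZ$. Together with the pins of $H$, this point has transcendence degree at least $3|H|+1$. It confines each pin to a line, so $\dim\cZ\ge2|H|+1$. Thus $3|H|\le\sum t_v$. If $\tau$ is a trivial motion, then $\cZ$ is invariant under adding multiples of $\tau$. Using $\lambda z_0+\mu\tau$, with $\mu$ a further transcendental, gains one.
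\end{proof}

\subsection{Discharging}
Call a free vertex of degree three \emph{thin}. By Lemma~\ref{star}, it has no loop and its neighbors lie on a line with isotropic direction. Since $\Gamma$ preserves the norm $|\omega|^2+|u|^2$ on real twists, these three neighbors cannot all come from one vertex.

\begin{lemma}\label{thin}
Let $w$ be adjacent to a thin vertex $v$.
\begin{itemize}
\item[\textbf{(A)}] If one edge joins them, then $\Phi_w$ lies in the line through the neighbors of $v$, and $k_w\ge t_w$.
\item[\textbf{(B)}] If two edges join them and $k_w\le t_w$, then the third neighbor of $v$ is the midpoint of the other two.
\item[\textbf{(C)}] If $k_w<t_w$, then $w$ is free, $k_w=5$, and $v$ is the only thin vertex adjacent to $w$.
\end{itemize}
\end{lemma}
\begin{proof}
In (A), the line is spanned by two neighbors that do not involve $X_w$. So it contains $\Phi_w$, and Lemma~\ref{move} gives $k_w\ge t_w$.

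In (B), let the neighbors be $Y$, $h\cdot Y$ and $W$. Lemma~\ref{move} gives $\dim\Psi^v_w\ge t_w-k_w+2\ge2$. By Lemma~\ref{ratio}, $h\cdot Y-W=r(Y-W)$ for an eigenvalue $r$ whose eigenspace has dimension at least two. This relation holds at $z_0$, so $r$ is real and $r\ne1$. Hence $r=-1$, and $h$ is an involution by Lemma~\ref{eigen}(C).

In (C), the edge is double by (A), and we keep the notation of (B). The variety $\Psi^v_w$ has dimension at least three and lies in
\[
W+\{X:h_*X=-X,\ Q(X)=0\},
\]
which is irreducible of dimension three. So the two are equal and $k_w=t_w-1$. The $(-1)$-eigenspace of $h_*$ contains no $\alpha_x$, so $w$ is free.

Suppose that $w$ had a neighbor $X'$ from another thin vertex. Then $\Psi^v_w\subset N(X')$, so $X'-W$ is orthogonal to the $(-1)$-eigenspace. If $h$ is a half-turn, it follows that $h$ fixes $X'$, contradicting (N2). Otherwise the eigenspace is $\beta_\pi$ and $X'-Y\in\beta_\pi$, contradicting (N1).
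\end{proof}

In particular, no two thin vertices are adjacent. Give each vertex the charge $\frac32d_v-t_v$, and move $\frac12$ to each thin vertex along each of its edges. The final charges are as follows.
\begin{itemize}
\item A thin vertex ends with charge zero.
\item A vertex as in Lemma~\ref{thin}(C) starts with at least $\frac32$ and gives away $1$.
\item Any other vertex $w$ adjacent to a thin vertex ends with at least $d_w-t_w\ge0$. It ends with zero only if $d_w=t_w$ and all its edges lead to thin vertices.
\item The remaining vertices keep their charge. The free ones have degree at least four, by Lemma~\ref{star}(A). Those with $t_v\in\{2,3\}$ have degree at least two, by Lemma~\ref{move}, since a non-loop equation does not vanish on all of $\cyl$ or $\alpha_x$. So the charge is nonnegative. It is zero only for free vertices of degree four and planar vertices of degree two.
\end{itemize}
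By Lemma~\ref{count}, \emph{all final charges are zero and $H$ has no trivial motion}. It remains to rule out these equality cases.

\subsection{There are no thin vertices}
Suppose that there is one. Since $H$ is connected, every vertex $w$ that is not thin has exactly $t_w$ edges, all leading to thin vertices. So $\dim\Phi_w\ge1$. There is no double edge, since by Lemma~\ref{thin}(B) it would determine the coordinate of one such vertex from that of another. By Lemma~\ref{thin}(A), $\Phi_w$ is then the line through the neighbors of each of the $t_w$ thin vertices adjacent to $w$.

Fix $w$ and pass to $z_0$, where these lines still coincide. Let $\delta$ be their direction. If $q_1,q_2,q_3$ are the pins at one of the thin vertices, Lemma~\ref{bar} shows that each $\delta(q_i)$ is normal to the plane $\pi=q_1q_2q_3$. This means that $\delta\in\beta_\pi$. So the line of $\delta$ lies in $t_w$ independent generic planes, which is impossible if $t_w\ge3$. If $t_w\le2$, then $\delta$ is one of the two isotropic directions of $\cyl$, and neither of their lines lies in a generic plane.

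Thus every vertex is free of degree four or planar of degree two. In particular, every $\Phi_v$ has dimension at least two.

\subsection{There are no loops}
Suppose that a planar vertex has a loop with element $g=R$. Then $Q_g$ vanishes on $\alpha_x$, and $g_*\alpha_x\ne\alpha_x$. So $\alpha_x$ is the fixed space of a reflection with normal $\nu$, and $R\nu\ne\pm\nu$. Evaluating $Q_g$ at $(\nu,u)$ for $u\perp\nu$ shows that $R^{-1}\nu+\varepsilon R\nu$ is a multiple of $\nu$. If $\varepsilon=1$, the axis of $R$ is then orthogonal to $\nu$. If $\varepsilon=-1$, the vector $R^{-1}\nu-R\nu$ is also orthogonal to $\nu$, so $R^2\nu=\nu$ and $R$ is a reflection. In both cases $R$ fixes a nonzero $u\perp\nu$, and $(0,u)$ is a trivial motion.

Suppose that a free vertex has two loops, with elements $g$ and $h$. By Lemma~\ref{move}, the irreducible forms $Q_g$ and $Q_h$ vanish on a common hypersurface, so they are proportional. By Lemma~\ref{loop}, $g$ and $h$ have the same axis. The rotation about it is a trivial motion.

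Finally, suppose that a free vertex $w$ has one loop, with element $g$. Then $\dim\Phi_w\ge4$ and $\Phi_w$ lies in a cone, so its affine hull has dimension at least five. By Lemma~\ref{single}, the other two edges at $w$ lead to the same vertex $v$. Let the neighbors be $X=X_v$ and $h\cdot X$, and put $\delta=X-h\cdot X$.

The form $Q_g$ vanishes on $\Phi_w=N(X)\cap N(h\cdot X)$, so $Q_g=\kappa Q$ on $\delta^\perp$ for some $\kappa$. The nonzero form $Q_g-\kappa Q$ is therefore divisible by $(\delta,\cdot)$. It is degenerate for only finitely many $\kappa$, so the direction of $\delta$ is defined over $\overline\K$. Hence $h_*$ fixes a hyperplane in the linear span of $\Psi^w_v$.

Lemma~\ref{move} gives $\dim\Psi_v^w\ge t_v-k_v+2$. If $v$ is planar, then $\Psi_v^w=\alpha_x$, and Lemma~\ref{fixed} gives $h\cdot X=X$, contradicting (N2). If $v$ is free, then $\Psi^w_v$ has dimension at least five, or has dimension four and lies in a cone. So its span has dimension at least five. But the fixed space of $h_*$ has dimension at most three, by Lemma~\ref{eigen}.

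\subsection{There are no planar vertices}
Suppose that $v$ is planar, with space $\alpha_x$. Then $\Phi_v$ is a plane in $\alpha_x$. Let $\Lambda_v$ be the null flat of type $\beta$ containing it. Its direction $\beta_\pi$ satisfies $x\in\pi$. By Lemma~\ref{cones}(D), both neighbors of $v$ lie in $\Lambda_v$, so both relative twists at $v$ lie in $\beta_\pi$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $w$ is free and $\Pi$ is a plane in $\alpha_x$, then $\Phi_w\not\subset\bigcap_{X\in\Pi}N(X)$.
\end{itemize}
Indeed, $\dim\Phi_w\ge3$ and $X_w\notin\alpha_x$, so $\Phi_w$ would be a null flat of type $\beta$. The four relative twists at $w$ would then lie in a common $\beta_{\pi'}$, making four generic pins coplanar.

\paragraph{A single edge $vw$.}
By Lemma~\ref{single} and $(*)$, the vertex $w$ is planar and $\Phi_w\subset\Lambda_v$. So $\Lambda_w=\Lambda_v$. The three pins at $v$ and $w$ are then coplanar with $x$, contradicting (N1).

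\paragraph{A double edge to a planar vertex $w$.}
Let $X_w\in\alpha_{x'}$, where $x'\ne x$. Since $Q(X_w)=0$, the equations at $v$ are linear, and $\Lambda_v=\beta_\pi$. This space contains $X_w\ne0$, so $x'\in\pi$. The two pins are then coplanar with $x$ and $x'$, contradicting (N1).

\paragraph{A double edge to a free vertex $w$.}
Let the neighbors of $w$ be $X=X_v$, $h\cdot X$, $W$ and $W'$. Lemma~\ref{move} gives $\dim\Psi^w_v\ge6-\dim\Phi_w\ge2$. So $X$ is not on the line $WW'$, $\dim\Phi_w=3$, and $\Psi^w_v=\alpha_x$. We claim that $W,W'\in\alpha_x$. The plane $XWW'$ then contradicts $(*)$.

If $\Phi_w$ is a null flat, then $\alpha_x\subset N(W)\cap N(W')$, and the claim follows. Otherwise the neighbors are coplanar. With $\delta=W-W'$, Lemma~\ref{ratio} gives an eigenvalue $r$ such that
\[
(h_*-r)\alpha_x\subset\C\delta\qquad\text{and}\qquad(1-r)W\in\C\delta .
\]
Thus $h_*$ acts as $r$ on a two-dimensional subspace of $\alpha_x$. It follows that $h_*\alpha_x=\alpha_x$, and that $r\ne1$ by Lemma~\ref{fixed}. By Lemma~\ref{eigen}(B,C), $(h_*-r)\alpha_x\ne0$. So $\delta\in\alpha_x$ and $W,W'\in\C\delta$, as claimed.

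\subsection{The $4$-regular case}
Now all vertices are free, and $H$ is $4$-regular without loops. By Proposition~\ref{four}(B), there is no triple edge.

Suppose that four edges join $v$ and $w$, giving $v$ the neighbors $h_i\cdot Y$ for $i=0,\dots,3$, with $h_0=1$. No three of them are collinear, so $\dim\Phi_v=3$ and $\Psi^v_w=\E$. Two of the $h_i$ differ by a rotation $g$, and $Q_g\ne0$, so the neighbors do not lie in a null flat. By Lemma~\ref{star}(C), the four twists $(\varepsilon_ih_i\omega,h_iu)$ are affinely dependent for all $\omega$ and $u$.

Fix a general real $u$. The points $h_iu$ are distinct and lie on a sphere. So their affine dependence $(\lambda_i)$ is unique up to scale, and all $\lambda_i\ne0$. As $\omega$ is arbitrary, $\sum\lambda_i\varepsilon_ih_i=0$. Hence $\sum\lambda_ih_iu$ vanishes separately over $\varepsilon_i=1$ and over $\varepsilon_i=-1$. Such a sum cannot have one or two terms, since $u$ is not an eigenvector of a nontrivial rotation in $\Gamma$. So all $h_i$ are rotations and $\sum\lambda_ih_i=0$.

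Since $\sum_{i\ge1}(\lambda_0+\lambda_i)=2\lambda_0\ne0$, we may assume that $\lambda_0+\lambda_1\ne0$. For a unit vector $a$ on the axis of $h_1$,
\[
(\lambda_0+\lambda_1)a+\lambda_2h_2a+\lambda_3h_3a=0 .
\]
This is an affine dependence with nonzero coefficients among three points of a sphere, so the points coincide. Then $(0,a)$ gives a trivial motion, a contradiction.

So all edges are single or double, and $H$ has $s\ge3$ vertices. Choose coordinates so that the edges of a spanning tree have $g=1$. By Proposition~\ref{four}(A), all $X_v$ lie in one null flat, which is invariant under the elements $g$ of the remaining edges. The flat contains the centroid of an orbit of the group they generate. This centroid is $0$, since there is no trivial motion.

Null flats through $0$ depend on three parameters, so the coordinates at the vertices of $H$ have transcendence degree at most $3s+3$. But that degree is $6s-(2s-1)=4s+1>3s+3$. This contradiction proves Proposition~\ref{finite}. \qed

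\chapter{Rigidity}

\section{Proof of Theorem~\ref{main}}

\subsection{A generic flex}\label{generic}
This construction is used for both theorems. Choose a placement whose $3m+2b$ parameters are algebraically independent over $\K$. Take a basis of its flexes defined over the field these parameters generate. Let $z_0$ be a real combination of the basis, with coefficients algebraically independent over that field.

An edge is \emph{collapsed} if its ends have the same twist at $z_0$. Let $m^\circ$ and $b^\circ$ count the orbits of ordinary and mirror edges that are not collapsed. The placement and $z_0$ together have transcendence degree $3m+2b+f$, and $z_0$ confines the pin of each non-collapsed edge to a line. Therefore
\begin{equation}\label{lower}
\trdeg z_0\ge f+2m^\circ+b^\circ .
\end{equation}

\subsection{The ``Maxwell direction''}
Let $\cP$ be an invariant partition. The equivariant assignments of twists that are constant on its parts form a space of dimension $\sum\cent(\Gamma_P)$. Consider an orbit of adjacent pairs $\{P,P'\}$ carrying $k$ orbits of pins. These pins require one relative twist to vanish at $k$ points. That is at most $3$ conditions if $k=1$, at most $5$ if $k=2$, and never more than $6$, so at most $2k+1$.

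If a reflection stabilizes both parts, the relative velocity at every point is parallel to the mirror. If the inversion does, the relative velocity at $q$ is orthogonal to $q$. In these cases there are at most $2k$ conditions. So $f$ is at least the value of $\cP$ in \eqref{formula}.

\subsection{The ``Laman direction''}
Let $\cP$ be the partition of the vertices according to their twists at $z_0$. It is invariant, $\Gamma_P$ is the stabilizer of the twist of $P$, and $m(\cP)=m^\circ$.

Form a null network with one vertex for each orbit of parts, its coordinate ranging over $\E^{\Gamma_P}$. Give it one edge for each orbit of pairs counted by $\ell(\cP)$, and choose one of the pins between that pair. Conditions (N1) and (N2) hold, as do the hypotheses of Proposition~\ref{finite}. By \eqref{lower} and \eqref{upper},
\[
f+2m(\cP)\le\sum_{P\in\cP/\Gamma}\cent(\Gamma_P)-\ell(\cP).
\]
So $\cP$ attains equality in \eqref{formula}. \qed

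\section{Proof of Theorem~\ref{zeolite}}
For a mirror edge with reflection $\sigma$, the relative twist lies in the $(-1)$-eigenspace of $\sigma_*$. Its value at the pin is normal to the mirror, so the edge imposes one equation. Counting equations in \eqref{flex} now gives the lower bound on $f$.

For the upper bound, take $z_0$ as in Section~\ref{generic}. If all edges are collapsed, there is a common twist $(\omega,u)$, and $St=\omega\times t$ for all lattice vectors $t$. Since $S$ is symmetric, $S=0$. Thus the generic flex is trivial and $f=\cent(\Gamma)$. From now on we assume that some edge is not collapsed.

\subsection{Base coordinates}
Call a vertex of $\Gt$ \emph{plain} if no other vertex has the same twist at $z_0$. The connected components of the collapsed edges divide the remaining vertices into blocks, some of which may be single vertices. For such a block put
\[
s(B)=6n_B-3m_B-b_B-\tfrac12\partial_B .
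\]
A single vertex has $s(B)\ge4$. Any other block has $s(B)\ge\cent(\Gamma_B)$, by \eqref{wc}.

Consider one $\Gamma$-orbit of twists of non-plain vertices, with a representative $Y$ and its stabilizer $\Delta$. We claim that $\cent(\Delta)$ is at most the sum of $s(B)$ over the orbits of blocks carrying these twists. If one of the blocks has two or more vertices, its stabilizer is conjugate into $\Delta$. If there are at least two orbits of single vertices, the sum is at least $8$. If there is just one, then $\Delta\ne1$, and $\cent(\Delta)\le4$ by Lemma~\ref{eigen}(A). This proves the claim.

As base coordinates we take $S$ and these representatives $Y$, subject to the linear equations $g\cdot Y=Y$ for $g\in\Delta$. They form a space of dimension at most $\dim\cL+\sum s(B)$, where the sum is over all orbits of these blocks.

\subsection{The null network}
The vertices are the orbits of plain vertices, and all are free. We choose the edges in three steps.
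\begin{itemize}
\item Each orbit of ordinary edges between plain vertices gives an edge.
\item Suppose that a plain vertex has $p$ edges to non-plain vertices. No three of these lead to the same twist, since three generic pins are not collinear. We keep $\lceil p/2\rceil$ of them, with distinct twists, as anchors.
\item Consider a connected component in which every vertex has four ordinary edges in $\Gt$ and $p\le1$. By parity, it has an even number of anchors. If this number is positive, we delete one anchor.
\end{itemize}
Let $m_j$ be the number of orbits of non-collapsed ordinary edges with $j$ non-plain ends. By construction, $|E|\ge m_0+\frac12m_1$.

Condition (N1) is clear. For (N2), we need that no two parallel edges of $\Gt$ join vertices in different orbits. Their ends would form a block with trivial stabilizer and $m_B\ge2$. Then \eqref{wc} would give $\partial_B=0$, which is impossible because $\Gt$ is connected and $n\ge3$.

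\begin{prop}\label{crystal}
The edge set $E$ is independent.
\end{prop}

Assume this for the moment. Summing over orbits of blocks gives $\sum m_B=m-m^\circ$, $\sum b_B=b-b^\circ$ and $\sum\partial_B=m_1+2m_2$. So \eqref{lower} and \eqref{upper} yield
\[
f+2m^\circ+b^\circ\le\dim\cL+6n-3(m-m^\circ)-(b-b^\circ)-(m_0+m_1+m_2).
\]
Since $m_0+m_1+m_2=m^\circ$, this says that $f\le6n-3m-b+\dim\cL$. \qed

\subsection{Proof of Proposition~\ref{crystal}}
Suppose that $H$ is a circuit. A vertex with four edges has at most one anchor, so Proposition~\ref{four} applies. Since $n\ge3$, there is no vertex with two loops, no quadruple edge, and no double edge with loops at both ends.

There is also no triple edge $vw$. If there were, any further edge at $v$ or $w$ would be an anchor, by Proposition~\ref{four}(B). They cannot both have anchors, because we would have deleted one. So $h$ and $h'$ are parallel translations. A component of the three edge orbits in $\Gt$ is then a block with $n_B=2$, $m_B\ge3$ and $\cent(\Gamma_B)=4$, violating \eqref{wc}.

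A vertex has at most two anchors, and at most one if it has a loop. By Lemma~\ref{star}(A), every vertex of $H$ is therefore joined in $H$ to another vertex. By Proposition~\ref{four}(A), every vertex of $H$ has four edges. So a component of $H$ contains an equation for every edge of $\Gt$ at its vertices. It has no anchor, since we would have deleted one. Hence all vertices are plain, $\Gt$ is $4$-regular with no mirror edges, and $H=E$ has $2n$ edges. Thus
\begin{equation}\label{last}
\trdeg z=\dim\cL+4n+1 .
\end{equation}

By Proposition~\ref{four}(A), the twists of all vertices of $\Gt$ at $z$ lie in one $\Gamma$-invariant null flat. Its direction $D$ contains a relative twist $(x,u)$, and $x\ne0$ by (N1). Invariance under the lattice shows that $D$ contains all $(0,x\times t)$. Since $x\cdot u=0$, we get
\[
D=\{(\omega,u'):\omega\in\C x,\ u'\cdot x=0\}.
\]
Let $X$ be the twist of one vertex, with angular part $\omega$. For every lattice vector $t$, the space $D$ contains $t\cdot X-X=(0,St-\omega\times t)$. This gives $x\times\omega=Sx$.

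So once $S$ and the direction of $x$ are given, $X$ depends on four parameters and each other orbit on three. Hence
\[
\trdeg z\le\dim\cL+2+4+3(n-1),
\]
which contradicts \eqref{last} because $n\ge3$. \qed

\section{Proof of Corollary~\ref{window}}
The twists fixed by a space group are the constant fields fixed by its linear parts. It follows that $\teich(\Gamma)>\cent(\Gamma)$. Indeed, if $\cent(\Gamma)=3$, then $\teich(\Gamma)=6$. Otherwise $I$ and the matrices $uu^T$, for $u$ in an orthonormal basis of the fixed vectors, are independent lattice deformations. Also $6n-3m-b\ge0$, because $2m+b\le4n$.

Take $\cL$ to be the space of all lattice deformations. Theorem~\ref{zeolite} gives $f=6n-3m-b+\teich(\Gamma)$, so the $3m+b$ pin equations in \eqref{flex} are linearly independent.

A nearby symmetric configuration is described by a small $S\in\cL$ and an isometry $\varphi_v$ for one body in each orbit. The group is represented by $g_S=(I+S)g(I+S)^{-1}$, and the body $gv$ is moved by $g_S\varphi_vg^{-1}$. Each ordinary pin imposes three equations, and each mirror pin must stay on its mirror. The linearization of these $3m+b$ equations is \eqref{flex}. By the implicit function theorem, the nearby configurations form a manifold whose tangent space is the space of flexes.

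Now apply Theorem~\ref{zeolite} to the traceless deformations. The value of $f$ drops by one, so some flex has $\operatorname{tr}S\ne0$. Along a curve tangent to this flex, the volume of the unit cell has nonzero derivative.

If $\cent(\Gamma)=0$, apply the theorem with $\cL=0$. The value of $f$ drops by $\teich(\Gamma)$, so the map from configurations to $S$ is a submersion. \qed

\begin{thebibliography}{99}
\bibitem{Ber} D.~I. Bernstein. Generic symmetry-forced infinitesimal rigidity: translations and rotations. arXiv:2003.10529.
\bibitem{CJT} K.~Clinch, B.~Jackson and S.~Tanigawa. Abstract 3-rigidity and bivariate $C_2^1$-splines I, II. \emph{Discrete Analysis}, 2022.
\bibitem{EKS} J.~Esson, E.~Kastis and B.~Schulze. Orientation-reversing crystallographic rigidity. arXiv:2502.14392.
\bibitem{Gra} \emph{A proof of Graver's maximality conjecture}. arXiv:2612.32313.
\bibitem{GH} S.~D. Guest and J.~W. Hutchinson. On the determinacy of repetitive structures. \emph{J. Mech. Phys. Solids} 51, 2003.
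\bibitem{JJV} B.~Jackson, T.~Jord\'an and S.~Vill\'anyi. Rank contributions of vertices in rigidity matroids of clique covered graphs. arXiv:2607.26266.
\bibitem{JKT} T.~Jord\'an, V.~E. Kaszanitzky and S.~Tanigawa. Gain-sparsity and symmetry-forced rigidity in the plane. \emph{Discrete Comput. Geom.} 55, 2016.
\bibitem{KT} Cs.~Kir\'aly and S.~Tanigawa. Rigidity of body-bar-hinge frameworks. In \emph{Handbook of Geometric Constraint Systems Principles}, CRC Press, 2018.
\bibitem{MT} J.~Malestein and L.~Theran. Generic rigidity of frameworks with orientation-preserving crystallographic symmetry. arXiv:1108.2518.
\bibitem{PW} H.~Pottmann and J.~Wallner. \emph{Computational Line Geometry}. Springer, 2001.
\bibitem{Ross} E.~Ross. The rigidity of periodic body-bar frameworks on the three-dimensional fixed torus. arXiv:1203.6611.
\bibitem{RSW} E.~Ross, B.~Schulze and W.~Whiteley. Finite motions from periodic frameworks with added symmetry. \emph{Int. J. Solids Struct.} 48, 2011.
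\bibitem{SWTT} A.~Sartbaeva, S.~A. Wells, M.~M.~J. Treacy and M.~F. Thorpe. The flexibility window in zeolites. \emph{Nature Materials} 5, 2006.
\bibitem{Tan} S.~Tanigawa. Matroids of gain graphs in applied discrete geometry. arXiv:1207.3601.
\bibitem{Z} D.~Zheng. Preprint on stress degeneracy of $(2,2)$-sparse graphs and three-dimensional body--pin rigidity, 2026. Cited from memory.
\end{thebibliography}

\end{document}
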